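\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Adapted filtering of quantum noise]{Adapted filtering of quantum noise and the cost of the fundamental output process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonadapted representation of a stationary quantum noise and its fundamental output process by filtered vacuum noise is replaced by adapted filters of asymptotically least order. Exact adapted filtering is impossible in equilibrium, and a sharp sum rule bounds the integrated inverse temperature of a filter by its number of oscillators. For multicomponent spectra with power singularities of exponents $\alpha$, it is proved that accuracy $\ee^{-L}$ requires $(L^2/2\pi^2)\sum\alpha^{-1}+O(L\log L)$ oscillators, and that a physical filter attains this number uniformly in time. For Planck noise with a rational form factor the least number is found up to $O(L)$, uniformly down to zero temperature. To this precision the output process doubles it. The optimal filter preserves the Planck commutators, and its second output is exactly the fundamental output process of its first.
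\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many oscillators are needed to produce a colored quantum noise, alone or with its fundamental output process, from the past of a vacuum white noise. Belavkin, Hirota and Hudson \cite{BHH} attached to a stationary noise $\mathrm y$ a commuting process $\widetilde{\mathrm y}$ with the reflected spectrum and maximal correlation. They represented both by linear filters of the vacuum noise. These filters use the future of their input and in general have infinitely many degrees of freedom. That equilibrium conflicts with Markov models has long been known \cite{LT,Tal}.

Adapted filters of finite order are now studied as coupled Lindblad pseudomodes \cite{TSHP,HPCL}. Every nonnegative rational spectrum has such a realization \cite{MS,Yuge}. Write the accuracy as $\varepsilon=\ee^{-L}$. Following \cite{TVA}, Huang et al.\ \cite{HDW} approximated scalar correlation functions with mild spectral singularities in $L^1$ by $O(L^2)$ exponentials. They left open the physical version and the optimal dependence on the number of components. Trowbridge \cite{Tro} obtained physical scalar models with $O(L^2)$ modes, and a lower bound of order $L^2$ for gapless fermions at zero temperature. The exact optimum is known for the symmetric spectrum $1/|\nu|$ on a finite band \cite{XLYS}.

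Sharp constants are also known in scalar rational approximation. The work of Newman \cite{New}, Ganelius \cite{Gan} and Stahl \cite{Sta} settles $|x|^\alpha$. For piecewise analytic functions on an interval, the upper bound of Vyacheslavov \cite{Vya} was recently matched in \cite[Theorem 12.1]{SGA}. Additivity over singular points was proved for logarithmic singularities in \cite{PY}. These results do not treat matrix spectra or the thermal factor, whose poles accumulate at a singular point.

We obtain sharp laws in that setting. The main example is the Planck density $\kappa=J(\nu)/(\ee^{\beta\nu}-1)$ with a rational form factor $J$. We shall prove that the least number of oscillators is
\begin{equation}\label{main}
N_d=\frac{d}{\pi^2}\int_{L/\beta}^{\infty}\log_+\frac{J(\nu)}{\varepsilon}\,\frac{\dd\nu}{\nu}+O(L)
\end{equation}
uniformly for $1\le\beta\le\infty$. Here $d=1$ for the noise and $d=2$ for the noise with its output process. This is statement (D) below. Statement (C) gives the leading term for general matrix spectra with power singularities, and (B) is a sum rule for all filters of finite order. To our knowledge (B) and (D) are new, and so is (C) beyond the scalar cases just cited. The preliminary criterion (A) is a transcription of classical prediction theory.

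The factor $d$ can be understood at a single frequency. The combinations $(\widetilde{\mathrm y}\pm\mathrm y)/\sqrt2$ have the spectral densities
\[
\frac{J}{2T},\qquad \frac{JT}{2},\qquad\text{where } T=\tanh\frac{\beta\nu}{4},
\]
and the cross density $J/2$. For $\beta|\nu|\ll1$ the second is relatively small, and the pair is nearly one classical process. For $\beta|\nu|\gg1$ both are close to $|J|/2$. A filter that replaces $T$ by a rational function must then pay for its poles as well as for its zeros.

\section{Adapted Filters and Reversed Processes}

We use angular frequencies and put $\hbar=1$. A stationary column $\mathrm y(t)$ of $d$ Hermitian processes with zero means is described in second order by
\[
K(t)=\bigl[\langle \mathrm y_j(t)\mathrm y_k(0)\rangle\bigr]=\frac1{2\pi}\int\ee^{\ii\nu t}S(\nu)\,\dd\nu ,\qquad S\ge0 .
\]
For a scalar noise $S=\kappa$. The \emph{pair} formed by this noise and its fundamental output process \cite{BHH} has
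\begin{equation}\label{pair}
S=\begin{pmatrix}\kappa&\gamma\\ \gamma&\widetilde\kappa\end{pmatrix},\qquad \widetilde\kappa(\nu)=\kappa(-\nu),\qquad\gamma=(\kappa\widetilde\kappa)^{1/2}.
\end{equation}
Its modular function is $\lambda=\widetilde\kappa/\kappa$.

Let $\mathrm A_-$ be a column of at most countably many independent vacuum annihilation integrators. An \emph{adapted filter} is
\[
\mathrm y(t)=\xi(t)+\xi(t)^\dagger,\qquad \xi(t)=\int_{-\infty}^t\phi(t-s)\,\mathrm A_-(\dd s),
\]
with the adjoint taken componentwise. Its density is $\Phi\Phi^\dagger$, where $\Phi(\nu)=\int_0^\infty\ee^{-\ii\nu t}\phi(t)\,\dd t$. Square integrable $\phi$ correspond to $\Phi$ in the Hardy class $H^2$ of the lower half-plane. For the facts about Hardy classes used below see \cite{Dur}. The rank one case of the regularity criterion for stationary processes \cite{Roz} reads as follows.

\medskip\noindent\textbf{(A)} \emph{Let $\kappa\ne0$ be integrable. The pair is produced by an adapted filter if and only if $\log\kappa/(1+\nu^2)$ is integrable and $\lambda^{1/2}$ is a quotient of two bounded analytic functions of the lower half-plane.}\medskip

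Indeed, a nonzero column $(\Phi_1,\Phi_2)^{\mathsf T}$ of $\Phi$ lies in the range of $S$, which is spanned by $(\kappa^{1/2},\widetilde\kappa^{1/2})^{\mathsf T}$. A nonzero $H^2$ function is logarithmically integrable. Since $|\Phi_1|^2\le\kappa$ and $|\Phi_2|^2\le\widetilde\kappa$, so is $\kappa$, and then $\lambda^{1/2}=\Phi_2/\Phi_1$. Conversely, write $\lambda^{1/2}=I_2O/I_1$ with $I_1,I_2$ inner and $O$ outer. If $O_1$ is outer with modulus $\kappa^{1/2}$, the single column $\Phi=(I_1O_1,I_2OO_1)^{\mathsf T}$ produces the pair.

In equilibrium $\log\lambda=\beta\nu$, so the first condition fails, even for the noise alone. Approximation is nevertheless always possible. Approximate $\kappa^{1/2}$ in $L^2$ by a rational $\varrho\ge0$, and multiply $(\varrho(\nu),\varrho(-\nu))^{\mathsf T}$ by a Blaschke product cancelling its poles in the lower half-plane. The question is the order of the filter that results.

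A filter has \emph{order} $N$ if
\[
\Phi(\nu)=D+U(Z+\ii\nu)^{-1}V,
\]
where $Z$ is an $N\times N$ matrix with spectrum in the open right half-plane. The term $D$ transmits white noise directly. Discard the states not reached by $V$ and choose a basis in which $Z+Z^\dagger=VV^\dagger$. The components of $\mathrm a(t)=\int_{-\infty}^t\ee^{-Z(t-s)}V\mathrm A_-(\dd s)$ are then canonical annihilation operators. The filter is thus a passive network of at most $N$ oscillators, with Hamiltonian $\mathrm a^\dagger(Z-Z^\dagger)\mathrm a/2\ii$ and Lindblad operators $V^\dagger\mathrm a$.

Denote by $\mathcal R_N$ the class of all functions
\begin{equation}\label{RN}
R(\nu)=E+U(Z+\ii\nu)^{-1}G+G^\dagger(Z^\dagger-\ii\nu)^{-1}U^\dagger,\qquad E=E^\dagger,
\end{equation}
with such a $Z$ of size at most $N$. Their correlation functions are $K_R(t)=U\ee^{-Zt}G$ for $t>0$. The positive real lemma \cite{Yak} states that $R$ is the density of a filter of order at most $N$ if and only if $R\in\mathcal R_N$ and $R\ge0$ on $\mathbf R$. See \cite{MS,Yuge} for its use with pseudomodes. If $E=0$, then $D=0$.

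The lower bounds in (C) and (D) hold on all of $\mathcal R_N$. They therefore cover every Markov model with an $N$-dimensional stable regression equation, completely positive or not. We use the two errors
\[
\|S-R\|_\infty=\sup_{\nu\in\mathbf R}\|S(\nu)-R(\nu)\|\ \le\ \int\|K(t)-K_R(t)\|\,\dd t .
\]
The first is the distance between the covariance operators on square integrable test functions. The second is the error used in \cite{HDW}.

The quantity $\nu^{-1}\log\lambda(\nu)$ is the inverse temperature at frequency $\nu$. It obeys a sum rule.

\medskip\noindent\textbf{(B)} \emph{A nonzero noise produced by a filter of order $N$ satisfies
\[
\int_0^\infty|\log\lambda(\nu)|\,\frac{\dd\nu}{\nu}\le2\pi^2N .
\]
If the filter also produces the fundamental output process, the bound is $\pi^2N$. Neither constant can be reduced.}\medskip

The proof uses Newman's integral \cite{New},
\begin{equation}\label{g}
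g(u)=\log\left|\frac{\ee^u+1}{\ee^u-1}\right|=2\sum_{k\ge0}\frac{\ee^{-(2k+1)|u|}}{2k+1},\qquad\int_{\mathbf R}g(u)\,\dd u=\frac{\pi^2}2 .
\end{equation}
For complex $p\ne0$ and $\nu>0$ we have $\bigl|\log|(\nu+p)/(\nu-p)|\bigr|\le g(\log|\nu/p|)$. Hence a rational $\varrho$ with $n$ finite zeros and poles in all satisfies
\[
\int_0^\infty\left|\log\left|\frac{\varrho(\nu)}{\varrho(-\nu)}\right|\right|\frac{\dd\nu}\nu\le\frac{\pi^2n}2 .
\]
For the noise take $\varrho=\kappa$, with $n\le4N$. For the pair take $\varrho=\lambda^{1/2}=\Phi_2/\Phi_1$ as in (A). Here $n\le2N$, and $\varrho(\nu)/\varrho(-\nu)=\lambda(\nu)$. The first bound is approached by $\Phi=(\nu-1)^N/(\nu+1-\ii\eta)^N$ as $\eta\downarrow0$, by Fatou's lemma. The second is attained for even $N$ by $\Phi=((\nu-1)^N,(\nu+1)^N)^{\mathsf T}/(\nu-\ii)^N$.

\section{Spectral Singularities and the Order of Filtering}

From now on $\varepsilon$ is small, $L=\log(1/\varepsilon)$, and constants do not depend on $\varepsilon$. We begin with two scalar estimates, one from each side, which carry the same constant $\pi^{-2}$. The first is a variant of the construction of Ganelius \cite{Gan}.

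\medskip\noindent\textbf{(I)} \emph{Let $\ell\ge0$ on $[a,b]\subset(0,\infty)$ be Lipschitz in $\log x$ with bounded constant. Let $\max\ell$ and $\log(b/a)$ be $O(L)$. Then there is a product $B(z)=\prod_{j=1}^m(z_j-z)/(z_j+z)$, with all $z_j>0$, such that}
\[
B(x)^2\le\ee^{-\ell(x)}\quad(a\le x\le b),\qquad m\le\frac1{\pi^2}\int_a^b\ell(x)\frac{\dd x}x+O(L).
\]

Indeed, put $n(u)=\ell(\ee^u)/\pi^2+C_0$ with $C_0\ge1$, and continue $n$ by constants to the whole line. Starting from $u_0=\log a$, mark points $u_j$ with $\int_{u_{j-1}}^{u_j}n=1$ until $u_k\ge\log b$. Take every $\ee^{u_j}$ as a zero of $B$, and take the two extreme ones another $\lceil n(u_0)\rceil$ and $\lceil n(u_k)\rceil$ times. This gives the stated $m$.

Let $\bar n$ equal the mean of $n$ on each cell $[u_{j-1},u_j]$, and equal $n$ outside the cells. The cells have length at most $1$, so $\bar n\ge n-C$. Fix $u\in[u_0,u_k]$. On a cell not containing $u$, convexity gives
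\[
\int_{u_{j-1}}^{u_j}g(u-v)\bar n(v)\,\dd v\le\tfrac12\bigl(g(u-u_{j-1})+g(u-u_j)\bigr).
\]
On the cell containing $u$ this holds up to an additive constant, since $g(v)=\log(1/|v|)+O(1)$ for $|v|\le1$. By \eqref{g}, $g(v+v')\le\ee^{-v'}g(v)$ for $v,v'>0$. The two outer half-lines therefore contribute at most $n(u_0)g(u-u_0)+n(u_k)g(u-u_k)$. Thus
\[
-\log|B(\ee^u)|\ge(g*\bar n)(u)-C\ge\tfrac{\pi^2}2n(u)-C',
\]
where $C'$ depends only on the Lipschitz constant. A large $C_0$ proves (I).

\medskip\noindent\textbf{(II)} \emph{Let $b\ge4a>0$, and let $\log(b/a)$ and $\max_{[a,b]}|\ell|$ be $O(L)$. Let $F_\pm$ be meromorphic in the upper half-plane and analytic across $\pm[a,b]$. Let $\Theta$ be a Blaschke product of degree $n$ such that $\Theta F_\pm$ are holomorphic and either bounded or rational. Suppose that
\begin{gather}
|F_\pm(\pm x)-1|\le\tfrac12,\qquad\log|F_\pm(\mp x)|\le-\ell(x)\qquad(a\le x\le b),\label{jump}\\
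\log|F_\pm(t)|\le CL\,(1+|t|/b+a/|t|)^{1/2}\qquad(\text{almost all }t\in\mathbf R).\label{growth}
\end{gather}
Then $n\ge\pi^{-2}\int_a^b\ell(x)\,\dd x/x-O(L)$.}\medskip

To prove this, let $\theta_k\in(0,\pi)$ be the arguments of the zeros of $\Theta$. Factor $\Theta F_+=IO$ into inner and outer parts. Both continue across $(a,b)$, and $\arg I$ is nondecreasing there. Between points $x<x'$ of this interval, $\arg\Theta$ increases by at most $2\sum(\pi-\theta_k)$, which is its increment on $(0,\infty)$. The increment of $\arg F_+$ is at most $\pi/3$. Expressing $\arg O$ as a conjugate function, we obtain
\[
2\sum_k(\pi-\theta_k)+\frac\pi3\ge-\frac1\pi\,\mathrm{p.v.}\!\int\Bigl(\frac1{t-x'}-\frac1{t-x}\Bigr)\log|F_+(t)|\,\dd t .
\]
Average over $x\in[a,2a]$ and $x'\in[b/2,b]$. The kernel becomes
\[
\omega(t)=\frac2b\log\left|\frac{t-b/2}{t-b}\right|-\frac1a\log\left|\frac{t-a}{t-2a}\right| ,
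\]
which is positive outside $[a,b]$. We split $\int\omega\log|F_+|\,\dd t$ into three parts.

On $[a,b]$ we have $\int|\omega|=O(L)$ and $\bigl|\log|F_+|\bigr|\le\log2$. On $[-b,-a]$ we have $|\omega(-x)-1/x|\le2a/x^2+2/b$, so this part is at most $-\int_a^b\ell\,\dd x/x+O(L)$. On the rest of the line $\omega$ is $O(1/a)$ for $|t|<a$ and $O(b/t^2)$ for $|t|>b$, apart from integrable logarithms at $a$ and $b$. By \eqref{growth} this part is at most $CL$. Consequently
\[
2\pi\sum_k(\pi-\theta_k)\ge\int_a^b\ell(x)\frac{\dd x}x-O(L).
\]
The same argument for $\overline{F_-(-\bar t)}$ gives this inequality with $\theta_k$ in place of $\pi-\theta_k$. Adding the two proves (II).

Now let $S\ge0$ be a $d\times d$ density that tends to zero at infinity. We say that it has \emph{power singularities} if there is a finite set $\Sigma\subset\mathbf R\cup\{\infty\}$, containing $0$ and $\infty$, with the following two properties.

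(a) From each interval of $\mathbf R\setminus\Sigma$, $S$ continues to a bounded holomorphic function on a lens. A lens is the region of the upper half-plane between the interval and a circular arc or ray with the same endpoints.

(b) At $p\in\Sigma$ use the coordinate $z=\nu-p$, or $z=-1/\nu$ if $p=\infty$. In some half-disc $|z|<\delta_0$, $\operatorname{Im}z>0$, there are bounded holomorphic matrices $S_+,S_-,X,Y$, analytic across the diameter away from $0$, such that
\begin{gather*}
\|S-S_\pm\|\le C\ee^{-c/|z|}\quad\text{in the lens adjoining }\pm z>0,\\
S_+-S_-=XMY,\qquad M=\diag(z^{\alpha_1},\dots,z^{\alpha_r}),\qquad\alpha_i>0 .
\end{gather*}
Here $X$ has a left inverse $X^-$ and $Y$ a right inverse $Y^-$ of the same kind. The case $r=0$ means $S_+=S_-$.

We call the $\alpha_i$ the \emph{exponents} at $p$. The exponentially small term in (b) is what admits thermal spectra. Put
\[
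\mathcal A=\frac1{2\pi^2}\sum_{p\in\Sigma}\ \sum_{i}\frac1{\alpha_i(p)} .
\]

\noindent\textbf{(C)} \emph{Let $S$ have power singularities. If $R\in\mathcal R_N$ and $\|S-R\|_\infty\le\varepsilon$, then
\[
N\ge\mathcal AL^2-O(L\log L).
\]
Conversely, there is an adapted filter with $D=0$, of order at most $\mathcal AL^2+O(L\log L)$, whose density $R$ satisfies $\int_{\mathbf R}\|K-K_R\|\,\dd t\le\varepsilon$.}\medskip

Let us prove the lower bound first. We may assume that $N=O(L^2)$, that $\delta_0\le1$, and that the half-discs are disjoint. Let $\Theta_R$ be the Blaschke product of the upper half-plane with the zeros of $\det(Z+\ii\nu)$. The maximum principle gives $\|\Theta_RR\|\le C$ there.

Fix $p$ with $r\ge1$. In the local coordinate, a factor of $\Theta_R$ with zero $\zeta$ has modulus at least $\exp(-g(\log|z/\zeta|))$. Averaging over $\log|z|$ and using \eqref{g}, we find $\rho\in(\delta_0/\ee,\delta_0)$ with
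\begin{equation}\label{circle}
|\Theta_R|\ge\ee^{-\pi^2N/2}\quad\text{on }|z|=\rho .
\end{equation}
Let $N_p$ be the number of zeros of $\Theta_R$ in $|z|<\rho$. Choose an integer $k$ with $2k\ge\max\alpha_i$ and a large constant $C_1$, and put
\begin{gather*}
a_i=(C_1\varepsilon)^{1/\alpha_i},\qquad w_i=\frac{z^{2k}}{z^{2k}+a_i^{2k}},\qquad W=\diag(w_i),\\
E_\pm=X^-(R-S_\pm)Y^-,\qquad F_\pm=\det(\one\pm WM^{-1}E_\pm).
\end{gather*}
By the Schur complement formula, multiplication by $\det(Z+\ii\nu)$ removes all poles that such a determinant inherits from \eqref{RN}. Hence one Blaschke product of degree $N_p+rk$ makes both $F_\pm$ bounded and holomorphic in the half-disc of radius $\rho$.

For real $z$ we have
\[
|w_iz^{-\alpha_i}|\le\max(|z|,a_i)^{-\alpha_i},\qquad|1-w_i|\le\min\bigl(1,(a_i/|z|)^{\alpha_i}\bigr).
\]
For $0<\pm z\le L^{-2}$ we also have $\|E_\pm\|\le C\varepsilon$. So $|F_\pm-1|\le1/2$ there if $C_1$ is large. Since $E_--E_+=M$,
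\[
F_\pm=\det(\one-W\pm WM^{-1}E_\mp).
\]
Hadamard's inequality now gives $|F_\pm|\le\prod_i2\min(1,C_1\varepsilon|z|^{-\alpha_i})$ for $0<\mp z\le L^{-2}$. On the whole diameter $\log|F_\pm|\le CL$. On the semicircle $\log|F_\pm|\le CL^2$, by \eqref{circle}.

The odd function $t=2\rho z/(\rho^2+z^2)$ maps the half-disc onto the upper half-plane. It sends the semicircle to $|t|\ge1$, and $|z|\le\rho|t|\le2|z|$ on the diameter. Thus (II) applies with $a=\min a_i$, $b=L^{-2}$ and $\ell(x)=\sum_i\log_+(x^{\alpha_i}/\varepsilon)-C$. It gives
\[
N_p\ge\frac{L^2}{2\pi^2}\sum_i\frac1{\alpha_i}-O(L\log L).
\]
Summing over $p$ proves the lower bound.

For the upper bound we estimate the singular values $\sigma_0\ge\sigma_1\ge\dots$ of the Hankel operator $\Gamma$ with kernel $K(t+t')$ on $L^2(\mathbf R_+;\mathbf C^d)$. Up to normalization it is given by the form $\int\psi^{\mathsf T}S\varphi\,\dd\nu$ on $H^2$ of the upper half-plane. At $p=\infty$ we use the unitary substitution $\varphi\mapsto z^{-1}\varphi(-1/z)$, which preserves the shape of this form. We claim that
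\begin{equation}\label{sv}
\sigma_{n(\varepsilon)}\le C\varepsilon,\qquad n(\varepsilon)=\lceil\mathcal AL^2+CL\log L\rceil .
\end{equation}

Shrink the lenses so that their angles are at most $\pi/8$ and $S$ is analytic across their upper sides. Take $\delta=c/L$, so that the error in (b) is $O(\varepsilon)$ for $|z|\le\delta$. For each exponent apply (I) to $\ell=\log(x^{\alpha_i}/\varepsilon)$ on $[\varepsilon^{1/\alpha_i},1]$, and add a zero of multiplicity $\lceil CL\rceil$ at $\delta$. The resulting product $B_i$ has degree $m_i\le L^2/(2\pi^2\alpha_i)+O(L)$. It satisfies $x^{\alpha_i}B_i(x)^2\le\varepsilon$ on $[0,1]$. It also satisfies $|B_i|^2\le\varepsilon$ for $\delta/2\le|z|\le\delta$, $|\arg z|\le\pi/4$.

Put $\chi_i=1/(1+B_i^2)$, so that $\chi_i(-z)=1-\chi_i(z)$. The odd rational function $2\chi_i-1$ maps the right half-plane into itself and vanishes at $0$ and $\infty$. Therefore
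\[
2\chi_i(z)-1=\sum_{k=1}^{m_i}\frac{c_kz}{z^2+\eta_k^2},\qquad c_k,\eta_k>0,
\]
and this sum is at most $1$ for $z>0$. There are $O(L^2)$ poles in all. We can thus choose $\rho\in[\delta/2,\delta]$ with $|\log(\rho/\eta_k)|\ge cL^{-2}$ for all of them. Comparison with the value at $z=\rho$ then gives $|\chi_i|\le CL^2$ on $|z|=\rho$.

Define $\widehat S=S_-+XM\diag(\chi_i)Y$ in each half-disc $|z|<\rho$, and $\widehat S=S$ in the remaining parts of the lenses. Then $\widehat S-S=O(\varepsilon)$ on the real axis. The jump of $\widehat S$ across the arcs of $|z|=\rho$ inside the lenses is also $O(\varepsilon)$.

Let $\Lambda$ be the upper boundary of the union of all lenses and half-discs. Its hyperbolic length is $O(\log L)$. Choose $O(\log L)$ points such that every point of $\Lambda$ is within hyperbolic distance $1$ of one of them. A Blaschke product $\Theta$ with zeros of multiplicity $\lceil CL\rceil$ at these points satisfies $|\Theta|\le\varepsilon^2$ on $\Lambda$.

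Restrict $\varphi$ to those elements of $\Theta H^2$ for which $(Y\varphi)_i$ vanishes at the poles of $\chi_i$ in each half-disc. This subspace has codimension at most $n(\varepsilon)$. By density we may take $\varphi$ and $\psi$ rational. The function $\psi^{\mathsf T}\widehat S\varphi$ is bounded and holomorphic on every piece, so Cauchy's theorem splits $\int\psi^{\mathsf T}S\varphi\,\dd\nu$ into three terms.

The first is the integral of $\psi^{\mathsf T}(S-\widehat S)\varphi$ over the real axis, and is at most $C\varepsilon\|\varphi\|\|\psi\|$. The second comes from the jumps on the arcs. It has the same bound by the Fej\'er--Riesz inequality, which bounds $\int|\varphi|^2|\dd z|$ over any semicircle orthogonal to $\mathbf R$ by $\frac12\int_{\mathbf R}|\varphi|^2$. The third is the integral over $\Lambda$. Functions in $H^2$ obey $|\psi(\nu)|\le C\|\psi\|(\operatorname{Im}\nu)^{-1/2}$, so this term is at most $CL^2\varepsilon^2\log L\,\|\varphi\|\|\psi\|$. This proves \eqref{sv}.

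It remains to pass to a physical filter. The step from singular values to $L^1$ follows an idea of \cite{GCP}. Put $n=n(\varepsilon)$. Applying \eqref{sv} to $\ee^{-j}\varepsilon$, $j=0,1,\dots$, gives $\sum_{k\ge n}\sigma_k\le CL^2\varepsilon$. The block Adamyan--Arov--Krein theorem \cite[Chapter 4]{Pel} states that $\sigma_n$ is the distance from $\Gamma$ to the Hankel operators of rank at most $n$, and that it is attained, say by $\Gamma'$. By Kronecker's theorem \cite{Pel}, the kernel of $\Gamma'$ is $K_{R'}(t+t')$ for some $R'\in\mathcal R_n$ with $E=0$. Since $\sigma_k(\Gamma-\Gamma')\le\sigma_{k-n}(\Gamma)$ for $k\ge2n$, the trace norm of $\Gamma-\Gamma'$ is at most $CL^2\varepsilon$.

For a Hankel operator of trace class with kernel $h(t+t')$, the Schmidt expansion and Hilbert's inequality give
\[
\int_0^\infty\|h(t)\|\,\dd t=\iint\frac{\|h(t+t')\|}{t+t'}\,\dd t\,\dd t'\le\pi\sum_k\sigma_k .
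\]
We apply this to $\Gamma-\Gamma'$ and use $K(-t)=K(t)^\dagger$. No term of $K$ is concentrated at $t=0$, because $S$ vanishes at infinity. Hence $\int\|K-K_{R'}\|\,\dd t\le\varepsilon'$ with $\varepsilon'=CL^2\varepsilon$, and in particular $R'+\varepsilon'\one\ge0$. Put
\[
R=(R'+\varepsilon'\one)\,\frac{w^2}{w^2+\nu^2}.
\]
This function is nonnegative, vanishes at infinity and belongs to $\mathcal R_{n+d}$. It is therefore the density of a filter with $D=0$. The last factor acts as convolution with the approximate identity $\frac w2\ee^{-w|t|}$, so $\int\|K-K_R\|\,\dd t\le3\varepsilon'$ for large $w$. Replacing $\varepsilon$ by $c\varepsilon/L^2$ changes $n$ by $O(L\log L)$, and (C) is proved.

\section{Equilibrium Noise and its Output Process}

Let $J$ be odd and positive on $(0,\infty)$. The equilibrium pair at inverse temperature $\beta$ has
\begin{equation}\label{eq}
\kappa=\frac{J(\nu)}{\ee^{\beta\nu}-1},\qquad S=\frac{J(\nu)\,vv^{\mathsf T}}{2\sinh(\beta\nu/2)},\qquad v=\begin{pmatrix}\ee^{-\beta\nu/4}\\ \ee^{\beta\nu/4}\end{pmatrix},
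\end{equation}
with the pointwise limit understood for $\beta=\infty$. Its commutator density is $\widetilde\kappa-\kappa=J$.

Consider first the Ohmic family $J=\nu^s\ee^{-\nu}$, $\nu>0$, at a fixed temperature. At infinity $S_\pm=0$. For $\beta=\infty$ the pair has density $\diag(0,J)$ on the right of $0$ and $\diag(|J|,0)$ on the left. So the noise has one exponent $s$ and the pair has two. For $\beta<\infty$ and $s\ge1$ the jump at $0$ is
\[
S_+-S_-=\frac{z^s(\ee^{-z}+\ee^{-\ii\pi s}\ee^{z})}{2\sinh(\beta z/2)}\,vv^{\mathsf T},
\]
which has rank one. Statement (C) gives the following values of $2\pi^2\mathcal A$.
\[
\begin{array}{l|cc}
&\text{noise}&\text{pair}\\ \hline
\beta=\infty,\ s>0&1/s&2/s\\
\beta<\infty,\ s\text{ an odd integer}&1/s&1/s\\
\beta<\infty,\ \text{other }s>1&1/(s-1)&1/(s-1)
\end{array}
\]
With an exponential cutoff and a positive temperature, the output process thus costs nothing at leading order. For $s=1$ and $\beta<\infty$ the bound holds on the whole time axis, whereas that of \cite{HDW} grows with the time interval.

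An algebraic tail behaves differently, because high frequencies are always in the quantum regime. For rational $J$ we can follow the whole passage to zero temperature.

\medskip\noindent\textbf{(D)} \emph{Let $J$ be odd, rational, without real poles, positive on $(0,\infty)$ and zero at infinity. Let $N_d$ be the least order of an adapted filter with $\|S-\Phi\Phi^\dagger\|_\infty\le\varepsilon$, for the equilibrium noise if $d=1$ and for the equilibrium pair if $d=2$. Then \eqref{main} holds uniformly for $1\le\beta\le\infty$, and the lower bound holds on all of $\mathcal R_N$. The upper bound is attained by a filter whose commutator density is exactly $J$. For $d=2$ this filter uses one vacuum channel, and its second output is exactly the fundamental output process of the first.}\medskip

There are odd integers $s,q\ge1$ such that $J$ is comparable to $j(\nu)=\min(\nu^s,\nu^{-q})$ on $(0,\infty)$. Multiplying $J$, $\varepsilon$ or the lower limit by a constant changes the integral in \eqref{main} by $O(L)$. We use this freely.

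For the lower bound put $S_+=0$, $S_-=-J$ if $d=1$, and $S_+=\diag(0,J)$, $S_-=\diag(-J,0)$ if $d=2$. In both cases $S_+-S_-=J\one$, and $\|S-S_\pm\|\le C\varepsilon$ for $\pm\nu\ge2L/\beta$. Given $R\in\mathcal R_N$ with $\|S-R\|_\infty\le\varepsilon$, consider the rational functions
\[
F_\pm=\det\Bigl(\one\pm\frac{R-S_\pm}J\Bigr)=\det\Bigl(\pm\frac{R-S_\mp}J\Bigr).
\]
By the Schur complement formula again, their poles in the upper half-plane lie in a common list of $N+O(1)$ points. Take
\[
a=\max(2L/\beta,\,C_1\varepsilon^{1/s}),\qquad b=\varepsilon^{-1/q}/C_1,
\]
with $C_1$ large. The two expressions for $F_\pm$ give \eqref{jump} with $\ell=d\log(J/C\varepsilon)$. On the real line $\log|F_\pm(t)|\le C(1+|\log|t||)$, which implies \eqref{growth}. Now (II) is the lower bound in \eqref{main}.

For the upper bound we approximate $T=\tanh\tau\nu$ from below on $(0,\infty)$, with $\tau=\beta/2$ if $d=1$ and $\tau=\beta/4$ if $d=2$. The device is multipoint Pad\'e approximation of a Markov function \cite{Gon}, which we write in variational form. Pad\'e approximation of the Bose function at a single point was used in \cite{HXY}. We have
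\[
\frac{T(\nu)}\nu=\int_0^\infty\frac{\mu(\dd y)}{\nu^2+y^2},
\]
where $\mu$ has mass $2/\tau$ at each point $(k+\frac12)\pi/\tau$, $k\ge0$. For $\beta=\infty$, $\mu(\dd y)=2\,\dd y/\pi$.

Put $\Omega=L/\beta$. We keep unchanged the atoms in $y<\Omega$, of which there are at most $L$. Let $\mu'$ be the rest of $\mu$, and write
\[
\nu^2+y^2=x^2+\eta^2,\qquad x=(\nu^2+\Omega^2)^{1/2},\qquad\eta=(y^2-\Omega^2)^{1/2}.
\]
Given a product $B$ as in (I), let $\mathcal V$ be the space of functions $w=P(\eta^2)/\prod_j(z_j^2+\eta^2)$, where $P$ is a real polynomial of degree less than $m$. Replace the integral with respect to $\mu'$ by
\begin{multline}\label{gal}
\max_{w\in\mathcal V}\int\bigl(2w-(\nu^2+y^2)w^2\bigr)\dd\mu'\\
=\int\frac{\dd\mu'}{\nu^2+y^2}-\min_{w\in\mathcal V}\int\frac{\bigl(1-(\nu^2+y^2)w\bigr)^2}{\nu^2+y^2}\,\dd\mu' .
\end{multline}
The forms $\int w^2\dd\mu'$ and $\int y^2w^2\dd\mu'$ are finite and positive definite on $\mathcal V$. Diagonalizing them together turns the left side into a sum of at most $m$ terms $c_k/(\nu^2+y_k^2)$ with $c_k,y_k>0$. In this way $T$ is replaced by
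\begin{equation}\label{Tn}
T_n(\nu)=\nu\sum_{k=1}^n\frac{c_k}{\nu^2+y_k^2},\qquad n\le m+L .
\end{equation}

If $x$ is not a zero of $B$, the function
\[
\frac{B(\ii\eta)+B(-\ii\eta)}{B(x)+B(-x)}
\]
is a polynomial of degree at most $m$ in $\eta^2$ divided by $\prod_j(z_j^2+\eta^2)$. It equals $1$ at $\eta^2=-x^2$. So it has the form $1-(x^2+\eta^2)w$ with $w\in\mathcal V$. For real $\eta$ its modulus is at most $2|B(x)|$, because $|B(\ii\eta)|=1$ and $B(-x)=1/B(x)$. By \eqref{gal} and continuity,
\begin{equation}\label{rel}
0\le\Delta(\nu):=1-\frac{T_n(\nu)}{T(\nu)}\le4B(x)^2\qquad(\nu>0).
\end{equation}

Put $\nu_0=\max(\Omega,\varepsilon^{1/s})$ and $\nu_1=\varepsilon^{-1/q}$. Choose $B$ by (I) for $\ell=\log_+(j/\varepsilon)+\log8$ on $[\nu_0,2\nu_1]$. If $\Omega>0$, add a zero of multiplicity $\lceil L\rceil$ at $\Omega$. Then
\begin{equation}\label{count}
n\le\frac1{\pi^2}\int_\Omega^\infty\log_+\frac{J(\nu)}\varepsilon\,\frac{\dd\nu}\nu+O(L).
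\end{equation}
Let us check that
\begin{equation}\label{err}
|J/T_n-J/T|+|JT_n-JT|\le C\varepsilon\quad\text{on }\mathbf R .
\end{equation}
By evenness take $\nu>0$. Since $0<T_n\le T\le1$, the left side is at most $2(J/T)\Delta/(1-\Delta)$, and also at most $2J/T_n$. There are four ranges.

For $\nu\le\Omega$ we have $\Omega\le x\le\sqrt2\,\Omega$, so the added zero makes $\Delta\le\varepsilon$. Moreover $J/T\le J(1+1/\tau\nu)\le C$, uniformly for $\beta\ge1$.

For $\nu_0\le\nu\le\nu_1$ we have $\nu\le x\le\sqrt2\,\nu$ and $T\ge1/2$. Here \eqref{rel} gives $\Delta\le\min(1/2,C\varepsilon/J)$. This proves \eqref{err} in this range and shows that $T_n\ge1/4$ at $\nu_0$ and $\nu_1$.

The range $\Omega<\nu<\nu_0$ occurs only if $\nu_0=\varepsilon^{1/s}$. By \eqref{Tn} the function $T_n/\nu$ decreases, so $J/T_n\le C\nu^{s-1}\nu_0\le C\varepsilon$.

For $\nu>\nu_1$ we use that $\nu T_n$ increases, so $J/T_n\le C\nu^{1-q}/\nu_1\le C\varepsilon$. This completes the proof of \eqref{err}.

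For $d=1$ we have $\kappa=\frac J2(1/T-1)$, and we take $\kappa_n=\frac J2(1/T_n-1)$. This function is nonnegative, bounded and rational, with at most $n+O(1)$ poles in the upper half-plane. It is therefore the density of a filter of that order. It is within $C\varepsilon$ of $\kappa$ by \eqref{err}, and $\kappa_n(-\nu)-\kappa_n(\nu)=J(\nu)$.

For $d=2$ the density \eqref{eq} is the value at $T$ of the matrix
\[
\mathcal S(T)=\frac J{4T}\begin{pmatrix}(1-T)^2&1-T^2\\1-T^2&(1+T)^2\end{pmatrix}.
\]
By \eqref{err}, $\mathcal S(T_n)$ is within $C\varepsilon$ of it. Since $T_n$ is odd and $|T_n|\le1$, the matrix $\mathcal S(T_n)$ has exactly the form \eqref{pair}, with commutator density $J$.

To factor it, write $T_n=\nu P/Q$, where $P$ and $Q$ are polynomials of degrees $2n-2$ and $2n$, positive on $\mathbf R$. On the real line write $P=|P_0|^2$, $Q=|Q_0|^2$ and $J/\nu=|f|^2$. Here the zeros of the polynomials $P_0,Q_0$ and the poles of the rational function $f=O(1/\nu)$ lie in the upper half-plane. The column
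\[
\Phi=\frac f{2P_0Q_0}\begin{pmatrix}Q-\nu P\\Q+\nu P\end{pmatrix}
\]
is bounded and satisfies $\Phi\Phi^\dagger=\mathcal S(T_n)$. Its entries have a common denominator of degree $2n+O(1)$, so it is a filter of that order. With \eqref{count} this proves (D).

These filters transmit a white component of density $O(\varepsilon)$. Multiplying $\Phi$ by $w/(w+\ii\nu)$ with large $w$ removes it at the price of one oscillator. The commutator density is then reproduced within $\varepsilon$ rather than exactly.

For the Drude form factor $J=\nu/(1+\nu^2)$, put $\beta=\varepsilon^{-\theta}$ with $0\le\theta\le1$. The integral in \eqref{main} gives
\[
N_d=\frac d{\pi^2}\Bigl[\Bigl(1-\frac{(1-\theta)^2}2\Bigr)L^2-(1-\theta)L\log L\Bigr]+O(L).
\]
At any fixed $1\le\beta<\infty$ the same expression holds with $\theta=0$. At zero temperature it holds with $\theta=1$. The negative second term is a thermal saving: the whole band $|\nu|<L/\beta$ costs only $O(L)$ oscillators.

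\section*{Conclusion}

An equilibrium noise and its fundamental output process cannot be obtained exactly from the past of the vacuum noise. They can be obtained to any accuracy from a finite passive network, and we have found its asymptotically least size. Giving up complete positivity does not reduce the order beyond the stated remainders.

Each exponent $\alpha$ of a spectral singularity contributes $L^2/2\pi^2\alpha$ oscillators. The output process is free at leading order where the singularity lies in the classical regime, and it doubles the cost where the singularity lies in the quantum regime. For Planck noise with a rational form factor, the optimal filter keeps the commutators and the input-output structure exact.

Two questions remain. The term of order $L\log L$ has been determined only for rational form factors and the spectral error. Unbounded or discontinuous densities, such as that of a sub-Ohmic noise at positive temperature, have nonintegrable correlations and are not covered by (C).

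\end{document}
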